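\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\BP}{\operatorname{BP}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Local centrality measures]{Persistence of local centrality measures in growing random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

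\begin{document}

\begin{abstract}
We study random trees in which each new vertex attaches to an existing vertex with probability proportional to $f(\text{degree})$, where $f$ is non-decreasing, sublinear and mildly regular. The vertex of maximal degree is known to fixate precisely when $\sum_k f(k)^{-2}<\infty$. We show that this criterion governs \emph{all} local centrality measures. If the sum diverges, no score computed from a neighborhood of bounded radius is persistent, and no such score places the root in a confidence set of bounded size. We then determine how far a score has to look. For every fixed radius we find the order of the logarithm of the smallest possible confidence set. We also identify, up to an additive constant, the radius $R(n)$ at which bounded confidence sets become possible. For $f(k)=k^\alpha$ this radius is of order $\log\log\log n$ when $0\le\alpha<1/2$, which includes uniform attachment, and is $\log^* n$ when $\alpha=1/2$. At radius $(1+o(1))R(n)$ we construct a persistent measure whose top vertices are eventually those of the Jordan centrality. The lower bounds use a time change of the continuous time embedding that hides the age of a vertex at a small cost in entropy. The upper bounds use a recursion for order statistics.
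\end{abstract}

\maketitle

\section{Introduction and motivation}

A single unlabelled snapshot of a growing network contains information about its early history. The usual way to extract it is to give each vertex a centrality score and report the vertices with the best scores. One would like a short list of this kind to contain the first vertex of the network \cite{BDL}. One would also like the list to stop changing as the network grows, a property called persistence \cite{DM,JL,BB21}.

For trees grown with an attachment function $f$, the two best understood scores lie at opposite extremes. The degree uses only the neighbors of a vertex, but it is persistent only when $\sum_k f(k)^{-2}<\infty$ \cite{BB21}. It therefore fails for uniform attachment and for $f(k)=k^\alpha$ with $\alpha\le 1/2$. The Jordan centrality is persistent for all these models \cite{BB22}, but the score of even one vertex depends on the whole tree. Banerjee and Huang \cite{BH} asked how much information on the connectivity of the network is really needed in the non-persistent regime. The following definition makes the question precise. Write $\N_r(v,G)$ for the ball of radius $r$ around $v$ in $G$, viewed as an unlabelled tree rooted at $v$.

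\begin{defn}\label{def}
Let $\{\G_n\}$ be a growing sequence of trees. A centrality measure $\Psi$ has \textbf{radius} $r_n\ge1$ if the score of $v$ in $\G_n$ is
\[
\Psi_n(v)=\psi_n\big(\N_{r_n}(v,\G_n)\big)
\]
for some real valued functions $\psi_n$ on finite rooted trees. It is \textbf{local} if $r_n$ is bounded. Following \cite{BB21}, the sequence is \textbf{$(\Psi,K)$ persistent} if almost surely the ordered list of the $K$ highest scoring vertices is free of ties and constant for all large $n$.
\end{defn}

The functions $\psi_n$ are arbitrary and may depend on $n$ and on the model. The degree has radius one. Counts of bounded subtrees, volumes of balls, and any statistic of the degrees of nearby vertices are local.

\subsection{Aim of this paper}
We answer three questions for attachment trees.
\begin{enumerate}[\upshape (a)]
\item Is the loss of persistence a defect of the degree, or is it shared by every local measure? We show that it is shared by all of them.
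\item How small a confidence set for the root can be obtained at a given radius? We give matching upper and lower bounds for the order of its logarithm.
\item At what radius are bounded confidence sets and persistence recovered? The answer is an explicit and very slowly growing function. For uniform attachment it is $\log_2\log\log n$, although typical distances in the tree are of order $\log n$.
\end{enumerate}

\subsection{Organization of the paper}
Sections \ref{sec:model} and \ref{sec:not} introduce the model and the scales that appear in the answers. The results are stated in Section \ref{sec:res} and compared with earlier work in Section \ref{sec:disc}. Section \ref{sec:emb} recalls the continuous time embedding. Section \ref{sec:tech} develops the estimates behind the lower and upper bounds, and Section \ref{sec:proofs} combines them.

\section{Model definition}\label{sec:model}

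Fix $f:\mathbb{N}\to(0,\infty)$. The tree $\G_1$ is a single edge joining the root $v_0$ to $v_1$. Given $\G_n$, the tree $\G_{n+1}$ is formed by joining a new vertex $v_{n+1}$ to a vertex $v\in\G_n$ chosen with probability proportional to $f(\deg v)$. This is the tree case of the model in \cite{BB21}.

Given a centrality measure, we list the vertices of $\G_n$ by decreasing score and write $\rk_n(v)$ for the position of $v$. Ties are broken by i.i.d.\ uniform marks $U_v$, independent of the trees. For $\eps\in(0,1)$ define the \emph{optimal budget at radius $r$} by
\[
K_r(n,\eps):=\min\big\{K:\ \pr(\rk_n(v_0)\le K)\ge 1-\eps\ \text{ for some measure of radius } r\big\}.
\]
The \emph{Jordan centrality} ranks vertices by increasing size of the largest component of $\G_n\setminus\{v\}$. Its top vertex is the centroid.

\section{Global assumptions and key constructs}\label{sec:not}

Rescaling $f$ does not change the model, so we take $f(1)=1$. Throughout, $f$ is non-decreasing and there are $\beta\in[0,1)$ and $C_0\ge 1$ such that
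\begin{equation}\label{ass}
f(j)\le C_0\,(j/k)^\beta f(k)\qquad\text{for all } j\ge k\ge1 .
\end{equation}
By Potter's bounds this covers every non-decreasing regularly varying function of index in $[0,1)$. Regular variation itself is not required.

Up to a shift of the index, the following functions are those of \cite{DM,BB21}:
\[
\Phi_j(x):=\int_0^x\frac{dz}{f(\lceil z\rceil)^{j}}\quad(j=1,2),\qquad \Xi:=\Phi_1^{-1},\qquad \K:=\Phi_2\circ\Xi .
\]
We set $\Xi(x)=0$ for $x<0$. In continuous time, a vertex of age $t$ has roughly $\Xi(t)$ children, and its degree reveals its age up to an error of variance about $\K(t)$.

The new object is the iteration of $h:=\sqrt{\K}$. For $n\ge3$ put
\begin{equation}\label{scales}
\sigma_0:=\log n,\qquad \sigma_{j+1}:=h(\sigma_j),\qquad R(n):=\min\{j\ge0:\sigma_j\le2\}.
\end{equation}
The dependence of $\sigma_j$ on $n$ is suppressed. Since $\K(1)=1$ and $\K(x)\le x$, we have
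\begin{equation}\label{sqrt}
1\le\sigma_{j+1}\le\sqrt{\sigma_j}.
\end{equation}
In particular $R(n)=O(\log\log\log n)$. If $\Phi_2(\infty)<\infty$, then $R(n)$ is bounded. If $\Phi_2(\infty)=\infty$, then $h$ is an increasing bijection of $[0,\infty)$, $\sigma_r\to\infty$ for each fixed $r$, and $R(n)\to\infty$.

\begin{remark}
The number $\sigma_r$ is the accuracy with which the age of an early vertex can be read from its ball of radius $r$. Suppose that the age of each child of $v$ is known up to an error $\sigma$. These errors average out over the children born during the first $\sigma$ units of the life of $v$. What remains is the randomness of their birth times, whose variance is about $\K(\sigma)$. One more generation therefore improves the accuracy from $\sigma$ to $h(\sigma)$.
\end{remark}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $f$ and on the parameters shown as subscripts.

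\section{Main results}\label{sec:res}

\subsection{Main results: bounded radius}
The first theorem shows that the threshold for persistent hubs is the threshold for all local centrality measures.

\begin{theorem}\label{thm:dich}
\begin{enumerate}[\upshape (i)]
\item If $\sum_k f(k)^{-2}<\infty$, there is a local measure $\Psi$, namely the degree, for which $\{\G_n\}$ is $(\Psi,K)$ persistent for every $K$.
\item If $\sum_k f(k)^{-2}=\infty$, then for every local measure and every fixed $i$ we have $\rk_n(v_i)\to\infty$ in probability. Almost surely, no vertex has rank one for all large $n$. In particular $\{\G_n\}$ is not $(\Psi,K)$ persistent for any local $\Psi$ and any $K$.
\end{enumerate}
\end{theorem}

Part (i) is due to Banerjee and Bhamidi \cite{BB21} and is included for contrast. The next theorem quantifies part (ii).

\begin{theorem}\label{thm:budget}
Assume $\Phi_2(\infty)=\infty$, and fix $r\ge1$ and $\eps\in(0,1)$. For all large $n$,
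\[
\exp\big(c_{r,\eps}\,\sigma_r^2\big)\le K_r(n,\eps)\le\exp\big(C_\eps\,\sigma_r^2\big).
\]
The upper bound holds simultaneously for all $r\ge1$ once $n\ge n_0(f,\eps)$.
\end{theorem}

\subsection{Main results: growing radius}
The radius needed for bounded confidence sets is $R(n)$, up to an additive constant.

\begin{theorem}\label{thm:thresh}
Assume $\Phi_2(\infty)=\infty$ and let $r_n\ge1$.
\begin{enumerate}[\upshape (i)]
\item If $R(n)-r_n\to\infty$, the conclusions of Theorem \ref{thm:dich}(ii) hold for every measure of radius $r_n$.
\item For every $\eps\in(0,1)$,
\[
\sup_n K_{r_n}(n,\eps)<\infty\qquad\text{if and only if}\qquad \sup_n\big(R(n)-r_n\big)<\infty .
\]
\end{enumerate}
\end{theorem}

Just above this radius persistence returns, and the global Jordan ranking can be reproduced at its top.

\begin{theorem}\label{thm:pers}
Assume $\Phi_2(\infty)=\infty$. There is a centrality measure $\Psi$ of radius $R(n)+O(\log R(n))$ such that $\{\G_n\}$ is $(\Psi,K)$ persistent for every $K$. Almost surely, for every $K$ and all large $n$, its ordered list of top $K$ vertices is that of the Jordan centrality.
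\end{theorem}

Thus the radius needed for persistence is $(1+o(1))R(n)$. For power functions the scales are computed in Appendix \ref{app}, with the following outcome. Here $\log^{(r)}$ is the $r$-fold iterated logarithm, and $\log^*n$ is the least $r$ with $\log^{(r)}n\le1$.

\begin{corollary}\label{cor}
Let $f(k)=k^\alpha$, and fix $r\ge1$ and $\eps\in(0,1)$.
\begin{enumerate}[\upshape (i)]
\item If $0\le\alpha<1/2$ and $\gamma:=(1-2\alpha)/(2-2\alpha)$, then
\[
\log K_r(n,\eps)\asymp(\log n)^{2\gamma^r},\qquad R(n)=\frac{\log\log\log n}{\log(1/\gamma)}+O(1).
\]
\item If $\alpha=1/2$, then $\log K_r(n,\eps)\asymp\log^{(r+1)}n$ and $R(n)=\log^*n+O(1)$.
\end{enumerate}
\end{corollary}

\begin{remark}
For uniform attachment $\gamma=1/2$. The optimal budget is a power of $n$ at radius one, $\exp(\Theta(\sqrt{\log n}))$ at radius two, and $\exp(\Theta((\log n)^{1/4}))$ at radius three.
\end{remark}

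\section{Discussion}\label{sec:disc}

\subsection{Related work}
The criterion $\sum_kf(k)^{-2}<\infty$ for a persistent hub was found by Dereich and M\"orters \cite{DM} in a model with independent edges. For the present model, Galashin \cite{Gal} treated convex $f$, and Banerjee and Bhamidi \cite{BB21} established the criterion for a broad class of $f$. Iyer \cite{Iy1} showed that divergence of the sum always rules out a persistent hub, and later that the converse fails for some irregular $f$ \cite{Iy2}. All of these results concern the degree. Persistence of the Jordan centrality was proved by Jog and Loh \cite{JL} for uniform and linear attachment, and in \cite{BB22} for general $f$. Coll Josifov, Devroye and Lugosi \cite{CDL} compare five classical measures on the uniform attachment tree. The degree is the only local one among them.

The closest work is that of Banerjee and Huang \cite{BH}. In the non-persistent regime, under regularity assumptions, they show that the root lies with high probability within distance $O(\K(\log n))$ of the maximal degree vertex. For $f(k)=k^\alpha$ with $0<\alpha<1/2$, this uses a radius of order $(\log n)^{2\gamma}$ and gives a confidence set of size $\exp(O((\log n)^{2\gamma}\log\log n))$. Theorem \ref{thm:budget} improves on this size bound already at radius two. Theorem \ref{thm:thresh} gives a set of bounded size at radius $O(\log\log\log n)$ and shows that this radius is optimal. We know of no earlier lower bound that applies to all local scores.

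Some of our tools have familiar origins. The entropy of a time-changed counting process is given by the Girsanov formula \cite{Bre}. Passing order statistics from a vertex to its neighbors is reminiscent of the iterated H-index of L\"u, Zhou, Zhang and Stanley \cite{LZZS}. In our construction the rank used must change from level to level in a way dictated by $h$.

\subsection{Scope and open questions}
The lower bounds apply to rankings by a score. They do not apply to algorithms that explore the network adaptively, such as those of \cite{Bor,FP}. The restriction to trees also matters: when vertices arrive with several edges, configurations of short cycles mark the vicinity of the root \cite{BCL}, and a different picture should be expected. Our scores are expected discounted hitting times of a Markov chain, and we make no claim about the cost of computing them. Finally, we do not know the correct order of the second term in Theorem \ref{thm:pers}.

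\section{Continuous time embedding}\label{sec:emb}

We use the standard embedding \cite{AK,RTV}. Let $\mathbf{E}_i$ be i.i.d.\ rate one exponential variables, and set
\[
S_k:=\sum_{i=1}^k\frac{\mathbf{E}_i}{f(i)},\qquad \xi(t):=\#\{k\ge1:S_k\le t\}.
\]
Two founders $o,o'$, joined by an edge, are born at time $0$. Each individual has children at the ages given by an independent copy of $(S_k)$. We write $ui$ for the $i$-th child of $u$, $B_u$ for the birth time of $u$, and $|u|$ for its generation, which is $0$ for the founders. Each founder is called the parent of the other, but neither is a descendant of the other.

Let $\T(t)$ be the tree of individuals born by time $t$, with natural filtration $\F_t$. Let $\T_u(t)$ be its subtree formed by $u$ and the descendants of $u$. Every vertex gains a new neighbor at rate $f(\text{degree})$. So if $T_n$ is the first time at which $|\T(t)|=n+1$, we may take $\G_n=\T(T_n)$ and $v_0=o$.

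For $\theta>0$,
\begin{equation}\label{laplace}
\E e^{-\theta S_k}=\prod_{i=1}^k\Big(1+\frac{\theta}{f(i)}\Big)^{-1}\le\exp\Big(-\frac{\theta}{1+\theta}\Phi_1(k)\Big),
\end{equation}
and $\Phi_1(k)\ge k^{1-\beta}/C_0$. Hence $\hat\rho(\theta):=\sum_k\E e^{-\theta S_k}$ is finite for all $\theta>0$, and there is a unique Malthusian rate $\lambda>0$ with $\hat\rho(\lambda)=1$. Put
\[
t_n:=\lambda^{-1}\log n,\qquad \varrho:=\hat\rho(2\lambda)<1,\qquad\text{so that}\qquad \sum_u\E e^{-2\lambda B_u}=\frac{2}{1-\varrho}.
\]

We use one result from the theory of branching processes; see \cite{Ner} and \cite[Section 3.2]{BB22}. Since $\inf f>0$, $f(k)/k\to0$ and $\hat\rho$ is finite on $(0,\infty)$, \emph{the normalized size $e^{-\lambda t}|\T_o(t)|$ converges almost surely and in $L^2$ to a strictly positive limit.} Write the limit as $c_*W_o$ with $\E W_o=1$, and let $W_u$ be the corresponding variable for the subtree of $u$. Then $T_n-t_n$ converges almost surely, and
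\[
Z_u:=e^{-\lambda B_u}W_u=\lim_{t\to\infty}\frac{|\T_u(t)|}{c_*e^{\lambda t}}.
\]
Fatou's lemma gives $Z_u\ge\sum_iZ_{ui}$, and the two sides have the same mean. Therefore
\begin{equation}\label{Z}
Z_u=\sum_iZ_{ui},\qquad \sum_u\E Z_u^2<\infty .
\end{equation}
Let $Z:=Z_o+Z_{o'}$. For neighbors $u,p$, the limiting mass on the side of $u$ of the edge $up$ is $\pi(u,p):=Z_u$ if $p$ is the parent of $u$, and $\pi(u,p):=Z-Z_p$ if $p$ is a child of $u$.

\begin{lemma}\label{lem:mass}
Almost surely, $|\T_u(t)|/(c_*e^{\lambda t})\to Z_u$ uniformly in $u$, and the numbers $\pi(u,p)$ are positive and distinct for distinct ordered pairs.
\end{lemma}

\begin{proof}
Since $\sum_{|u|=l}Z_u=Z$, Scheff\'e's lemma gives uniform convergence within each generation $l$. The subtree of a vertex in a later generation is contained in that of its ancestor in generation $l$, and $\max_{|u|=l}Z_u\to0$ as $l\to\infty$ by \eqref{Z}. This proves the first claim.

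Positivity is clear. Fix two ordered pairs, and work on the event that both edges belong to $\G_n$. They determine two different subsets of $\G_n$, and each mass is the sum over its subset of the variables $\sum_{i:B_{yi}>T_n}Z_{yi}$, $y\in\G_n$. Given $\F_{T_n}$ these variables are independent. They have no atoms, because each equals $e^{-\lambda E}$ times an independent positive variable, where $E$ is the exponential waiting time for the next child of $y$. So the two masses differ almost surely. Now let $n\to\infty$.
\end{proof}

We also run the dynamics from a \emph{seed}, by which we mean any finite tree $\tau$ with at least one edge, keeping the notation $\T(t)$ and $T_n$. Let $\BP_d$ be the branching process whose single ancestor gives birth at rates $f(d),f(d+1),\dots$ and whose other individuals reproduce as above. The process started from $\tau$ consists of independent copies of $\BP_{\deg y}$ attached to the vertices $y\in\tau$. It has the law of the original process conditioned on $\G_{|\tau|-1}\cong\tau$ and restarted at time $T_{|\tau|-1}$. Hence $T_n-t_n$ is tight for every seed.

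\section{Technical estimates}\label{sec:tech}

\subsection{Scale functions and mean degrees}

\begin{lemma}\label{lem:scale}
Let $a\ge1$ and $x>0$.
\begin{enumerate}[\upshape (a)]
\item $\Xi$ is convex, and $\Xi(ax)\le Ca^{1/(1-\beta)}\Xi(x)$.
\item $\K$ is concave, $\K(ax)\le a\K(x)$, and $\K'(x)=1/f(\lceil\Xi(x)\rceil)\le\min\{1,x/\Xi(x)\}$, where $\K'$ is the left derivative.
\item If $\sigma\ge1$ and $y=\sigma^2/\K(\sigma)$, then $\sigma\le y\le\Xi(\sigma)$ and $\Phi_2(y)\ge\K(\sigma)/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity and concavity follow from the monotonicity of $f$. By \eqref{ass},
\[
\Phi_1(az)=a\int_0^z\frac{du}{f(\lceil au\rceil)}\ge\frac{a^{1-\beta}}{2C_0}\Phi_1(z),
\]
which gives (a). The bound $x=\Phi_1(\Xi(x))\ge\Xi(x)/f(\lceil\Xi(x)\rceil)$ gives (b).

In (c), $y\ge\sigma$ because $\K(\sigma)\le\sigma$, and the Cauchy--Schwarz inequality gives $\sigma^2\le\Xi(\sigma)\K(\sigma)$. Since $f(\lceil y\rceil)^{-2}\le\Phi_2(y)/y$,
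\[
\K(\sigma)\le\Phi_2(y)+\frac{\sigma}{f(\lceil y\rceil)}\le\Phi_2(y)+\sqrt{\Phi_2(y)\K(\sigma)}.
\]
This forces $\Phi_2(y)\ge\K(\sigma)/3$.
\end{proof}

Let $\xi_d(t)$ be the number of children of the ancestor of $\BP_d$ at time $t$, and let $\mu_d(t):=\E\xi_d(t)$.

\begin{lemma}\label{lem:mean}
The function $\mu_d$ is convex. For all $t>0$, $\mu_d(t)\le C_d\,\Xi(t)$ and $\mu_d'(t)\le C_d/\K'(t)$.
\end{lemma}

\begin{proof}
The derivative $\mu_d'(t)=\E f(d+\xi_d(t))$ is non-decreasing. By \eqref{laplace}, $\pr(S_k\le t)\le e^{t-\Phi_1(k)/2}$. Thus $\Phi_1(\xi(t))$ is stochastically dominated by $2t+2\mathbf{E}_1$, and Lemma \ref{lem:scale}(a) gives $\mu_1(t)\le C\Xi(t)$ for $t\ge1$. For $t\le1$ the same bound follows from convexity, since $\Xi(t)=t$ there.

Next, $f(d-1+i)\le C_0d\,f(i)$, so $\mu_d(t)\le\mu_1(C_0d\,t)\le C_d\Xi(t)$. Finally, $\mu_d'(t)\le\mu_d(2t)/t\le C_d\Xi(t)/t\le C_d/\K'(t)$.
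\end{proof}

\subsection{Hiding a delay}
We now deform the branching process so that its first $r$ generations appear to be delayed by a time $s$. Part of the delay is absorbed by the early births of the ancestor. The few children born before this is complete absorb the remainder in the same way, and so on. We write $D(\cdot\,\|\,\cdot)$ for the relative entropy between laws.

\begin{proposition}\label{prop:delay}
There is $c_1>0$ such that the following holds for all large $n$, all $1\le r\le R(n)$ and all $d\ge1$. The individuals of $\BP_d$ can be given weights $g_u\in[0,1]$, measurable functions of the birth times, so that for $|s|\le c_1\sigma_r^2$ the process $\BP^s_d$ with birth times $B_u+sg_u$ satisfies:
\begin{enumerate}[\upshape (a)]
\item $D(\BP_d^s\,\|\,\BP_d)\le C_d\,s^2/\sigma_r^2$;
\item for every $t\ge3t_n/4$, generations $0,\dots,r$ of $\BP_d^s(t+s)$ and of $\BP_d(t)$ coincide.
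\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Time windows.} Let $L_1:=t_n/4$. For $2\le j\le r$ let
\[
y_j:=\sigma_{j-1}^2/\sigma_j^2,\qquad L_j:=c_2\Phi_1(y_j),
\]
with a constant $c_2\in(0,1]$. Convexity and Lemma \ref{lem:mean} give $\mu_d(L_j)\le c_2C_dy_j$ for $j\ge2$. We fix $c_2$ so small that $\mu_1(L_j)\le y_j/2$. By Lemma \ref{lem:scale}(b) and (c),
\[
\K(L_j)\ge c\,\sigma_j^2\quad(1\le j\le r),\qquad L_j\le\sigma_{j-1}\le\sqrt{\log n}\quad(2\le j\le r).
\]
As $r\le R(n)$, we have $L_1+\dots+L_r\le t_n/2$ for large $n$. Choose $c_1$ so that $|s|\le c_1\sigma_r^2$ implies $|s|\le t_n/4$ and $|s|\le\K(L_j)/2$ for all $j\le r$.

\emph{Weights.} Put $q_j(x):=\K(x\wedge L_j)/\K(L_j)$. We define weights $g^j$ recursively, starting from $g^0\equiv0$. The ancestor always has weight $0$. Suppose that $u$ lies in the subtree of a child of the ancestor born at time $S$. Let $u'$ be $u$ regarded as an individual of that subtree, which is a copy of $\BP_1$. Set
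\[
g^j_u:=q_j(S)+(1-q_j(S))\,g^{j-1}_{u'},
\]
and take $g:=g^r$.

Adding $sg^j$ to the birth times has two effects. The birth times of the children of the ancestor are moved by the map $\varphi(x)=x+sq_j(x)$. Inside the subtree of a child born at time $S$, the construction of level $j-1$ is applied with parameter $s(1-q_j(S))$. Since $|\varphi'-1|\le1/2$, siblings keep their order and are born after their parent.

\emph{Proof of} (b). By induction, $1\le|u|\le j$ and $g_u^j<1$ imply $B_u<L_1+\dots+L_j$. So an individual with $|u|\le r$ and $g_u<1$ is born before time $t_n/2$, and it is present in both $\BP_d(t)$ and $\BP^s_d(t+s)$. An individual with $g_u=1$ is present in one of them exactly when it is present in the other.

\emph{Proof of} (a). After the time change $\varphi$, the ancestor's birth process has its rates multiplied by the deterministic function $\rho=(\varphi^{-1})'$. By the Girsanov formula for counting processes \cite[Chapter VI]{Bre}, its entropy relative to the original law is
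\[
\int_0^\infty(\rho\log\rho-\rho+1)(y)\;\E f\big(d+\xi_d(\varphi^{-1}(y))\big)\,dy
=\int_0^{L_j}(\varphi'-1-\log\varphi')(x)\,\mu_d'(x)\,dx .
\]
Using $z-\log(1+z)\le z^2$ for $|z|\le1/2$ and Lemma \ref{lem:mean}, this is at most
\[
\frac{s^2}{\K(L_j)^2}\int_0^{L_j}\K'(x)^2\mu_d'(x)\,dx\le\frac{C_d\,s^2}{\K(L_j)} .
\]
Given the ancestor's birth process, the subtrees are independent. Only those born before time $L_j$ are modified, each with a parameter of modulus at most $|s|$. By the chain rule, the relative entropy at level $j$ is therefore at most $I_{j,d}\,s^2$, where $I_{0,d}=0$ and
\[
I_{j,d}=\frac{C_d}{\K(L_j)}+\mu_d(L_j)\,I_{j-1,1}.
\]
For $d=1$ this gives $\sigma_j^2I_{j,1}\le C+\frac12\sigma_{j-1}^2I_{j-1,1}$, so $\sigma_j^2I_{j,1}\le2C$ for all $j$. One more use of the recursion gives $\sigma_r^2I_{r,d}\le C_d$.
\end{proof}

Now let $\tau$ be a seed with a marked vertex $x$, and put $Y(t):=\N_r(x,\T(t))$. To the process growing from each $y\in\tau$ with $\dist(x,y)<r$, apply Proposition \ref{prop:delay} at level $r-\dist(x,y)$. Give weight zero to all other individuals, and mark the deformed process by a superscript $s$. Since $\sigma_j$ is non-increasing in $j$, we obtain for $|s|\le c_1\sigma_r^2$
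\begin{equation}\label{seeddelay}
D(\T^s\,\|\,\T)\le C_\tau s^2/\sigma_r^2,\qquad Y^s(t+s)=Y(t)\quad\text{for } t\ge 3t_n/4 .
\end{equation}

\subsection{Loss of memory}
Let $\mathbf{P}_n$ be the law of $\N_{r_n}(o,\T(t_n))$ for the process started from a single edge.

\begin{proposition}\label{prop:forget}
Suppose $\sigma_{r_n}\to\infty$. Fix a marked seed $(\tau,x)$ and let $Y(t)=\N_{r_n}(x,\T(t))$. The laws of $Y(t_n)$ and of $Y(T_n)$ are both at total variation distance $o(1)$ from $\mathbf{P}_n$.
\end{proposition}

\begin{proof}
\emph{Deterministic time.} Let $P^{j,d}_t$ be the law of generations $0,\dots,j$ of $\BP_d(t)$, as an unlabelled rooted tree. By Proposition \ref{prop:delay} and Pinsker's inequality, for fixed $s$ and $d$,
\[
\max_{j\le r_n}\big\|P^{j,d}_{t_n-s}-P^{j,d}_{t_n}\big\|_{TV}\to0 .
\]
Condition on the time of the first birth in $\BP_d$ and use dominated convergence. It follows that, uniformly in $1\le j\le r_n$, the law $P^{j,d}_{t_n}$ is within $o(1)$ of the law of the following tree: take a tree with law $P^{j,d+1}_{t_n}$ and join to its root an independent tree with law $P^{j-1,1}_{t_n}$.

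This says that adding a leaf to the seed at a vertex $y$ with $\deg y=d$ and $\dist(x,y)=r_n-j$ changes the law of $Y(t_n)$ by $o(1)$. A leaf added at a vertex with $\dist(x,y)\ge r_n$ changes nothing. Every marked seed is obtained from a marked edge by adding finitely many leaves, so the claim for $Y(t_n)$ follows.

\emph{Random time.} Fix $\delta\in(0,1)$. Choose $b>0$ with $\pr(|T_n-t_n|>b)\le\delta$ for all large $n$, and let $a:=2b/\delta$. By \eqref{seeddelay} and Pinsker's inequality, $\T^s$ and $\T$ are $o(1)$ apart in total variation, uniformly in $|s|\le a$. The same holds for $Y(t)$ and $Y(t_n)$, uniformly in $|t-t_n|\le a$.

The time $T_n^s$ is the $(n+1)$-th smallest of the numbers $B_u+sg_u$. As $g_u\in[0,1]$, the map $\vartheta(s):=T_n^s-s$ is non-increasing and $1$-Lipschitz on $[0,a]$. With probability at least $1-2\delta-o(1)$, both $T_n$ and $T_n^a$ are within $b$ of $t_n$. On that event $\vartheta\ge3t_n/4$ on $[0,a]$, and the range of $\vartheta$ contains $I:=[t_n-a+b,\,t_n-b]$. So for any function $\phi$ with values in $[0,1]$,
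\[
\int_0^a\phi\big(Y^s(T_n^s)\big)\,ds=\int_0^a\phi\big(Y(\vartheta(s))\big)\,ds\ge\int_I\phi(Y(t))\,dt .
\]
Divide by $a$ and take expectations. Since $|I|=(1-\delta)a$, we obtain
\[
\E\phi(Y(T_n))\ge(1-\delta)\,\E\phi(Y(t_n))-2\delta-o(1),
\]
uniformly in $\phi$. Hence the total variation distance between $Y(T_n)$ and $Y(t_n)$ is at most $3\delta+o(1)$.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose $\sigma_{r_n+2}\to\infty$. For every measure of radius $r_n$ and every fixed $i$, $\rk_n(v_i)\to\infty$ in probability.
\end{lemma}

\begin{proof}
Fix $K$. Call a vertex $x$ a \emph{local leader} if fewer than $K$ vertices within distance two of $x$ are ranked above it. Given the tree, the probability of this event is a function of $\N_{r_n+2}(x,\G_n)$. By Proposition \ref{prop:forget} there are numbers $p_n$, not depending on the seed, such that each vertex of each fixed seed is a local leader at time $T_n$ with probability $p_n+o(1)$.

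Take as seed a star with $M$ leaves. The leaves are at mutual distance two, so at most $K$ of them are local leaders. Thus $\limsup p_n\le K/M$ for every $M$, and $p_n\to0$. Finally, condition on $\G_{i+1}$, which takes finitely many values and acts as a seed containing $v_i$. A vertex of rank at most $K$ is a local leader, so $\pr(\rk_n(v_i)\le K)\le p_n+o(1)\to0$.
\end{proof}

\subsection{Order statistics of noisy birth times}
The next lemma is the step from accuracy $\sigma$ to accuracy $h(\sigma)$. It uses only the unordered collection of the noisy times.

\begin{lemma}\label{lem:order}
Let $\sigma\ge1$ and $V:=\K(\sigma)$. Let $\eta,\eta_1,\eta_2,\dots$ be i.i.d., independent of $(S_i)$, with
\[
\pr(\eta\le-z)\le2e^{-z^2/\sigma^2}\quad(z\ge0),\qquad\pr(\eta>\sigma)\le1/2 .
\]
Let $Q_k$ be the $k$-th smallest of the numbers $S_i+\eta_i$. There is a deterministic $k\ge1$ such that, with $c$ depending only on $f$,
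\begin{align}
\pr(Q_k\le3\sigma-z)&\le2e^{-cz^2/V}\qquad(z\ge0),\label{low}\\
\pr(Q_{k+1}>3\sigma+z)&\le2e^{-cz^2/V}\qquad(16\le z\le V).\label{up}
\end{align}
\end{lemma}

\begin{proof}
Put $\kappa:=\Xi(\sigma)$. By Lemma \ref{lem:scale}(c), $\kappa\ge\sigma^2/V\ge\sigma$. Let $N(x):=\#\{i:S_i+\eta_i\le x\}$. Given $(S_i)$, this is a sum of independent Bernoulli variables with mean
\[
\nu_S(x):=\int\xi(x-e)\,\pr(\eta\in de).
\]
We compare it with $\nu(x):=\E\,\Xi(x-\eta)$, and we choose $k:=\lceil\nu(3\sigma)\rceil$. Lemma \ref{lem:scale}(a) and the assumptions on $\eta$ give a constant $C_1\ge1$ such that
\begin{equation}\label{nu}
\kappa\le k\le C\kappa,\qquad \nu'(x)\ge\frac{\kappa}{2\sigma}\ \ (x\ge2\sigma),\qquad 2\,\E\,\Xi\big(3(x-\eta)_++2\sigma\big)\le C_1\kappa\ \ (x\le4\sigma).
\end{equation}

\emph{Fluctuations of the birth times.} The sequence $\exp\{\theta(S_i-\Phi_1(i))-\theta^2\Phi_2(i)\}$ is a supermartingale for every $\theta\le1/2$. Concavity of $\K$ gives $\Phi_2(i)\le V(1+\Phi_1(i)/\sigma)$. Define
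\[
\mathcal{E}^\pm_y:=\big\{\pm(S_i-\Phi_1(i))\le y\,(2+\Phi_1(i)/\sigma)\ \text{ for all } i\big\}.
\]
Take $\theta=\pm y/V$ in the maximal inequality. It shows that $\mathcal{E}_y^-$ fails with probability at most $e^{-y^2/V}$ for all $y>0$. The same bound holds for $\mathcal{E}^+_y$ when $y\le V/2$.

Let $y\le\sigma/2$ and $t\ge0$, and put $w:=4y(t+\sigma)/\sigma$. On $\mathcal{E}_y^-$, the inequality $S_i\le t$ implies first $\Phi_1(i)\le2(t+\sigma)$ and then $\Phi_1(i)\le t+w$. On $\mathcal{E}^+_y$, the inequality $\Phi_1(i)\le t-w$ implies $S_i\le t$. So $\xi(t)\le\Xi(t+w)$ on the first event and $\xi(t)\ge\Xi(t-w)-1$ on the second. By convexity,
\[
\Xi(t)-\Xi(t-w)\le\Xi(t+w)-\Xi(t)\le\frac{2y}{\sigma}\,\Xi(3t+2\sigma).
\]
Both $\xi$ and $\Xi$ vanish on $(-\infty,0)$. Integrating against the law of $\eta$, we obtain for $x\le4\sigma$
\begin{equation}\label{compare}
\nu_S(x)\le\nu(x)+\frac{C_1y\kappa}{\sigma}\ \text{ on }\mathcal{E}^-_y,\qquad
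\nu_S(x)\ge\nu(x)-1-\frac{C_1y\kappa}{\sigma}\ \text{ on }\mathcal{E}^+_y .
\end{equation}

\emph{Moderate deviations.} Let $0<z\le\sigma$ and $y=z/(4C_1)$. On $\mathcal{E}^-_y$, \eqref{nu} and \eqref{compare} give $\nu_S(3\sigma-z)\le k-z\kappa/(4\sigma)$. By the Chernoff bound, the conditional probability of $N(3\sigma-z)\ge k$ is then at most
\[
\exp\Big(-\frac{(z\kappa/4\sigma)^2}{2k}\Big)\le e^{-cz^2\kappa/\sigma^2}\le e^{-cz^2/V}.
\]
This proves \eqref{low} for $z\le\sigma$. After decreasing $c$, it also covers $z\le A_1\sigma$ for any fixed $A_1$.

If $16\le z\le V$, then on $\mathcal{E}_y^+$ we have
\[
\nu_S(3\sigma+z)\ge k-2+\frac{z\kappa}{4\sigma}\ge k+\frac{z\kappa}{8\sigma}.
\]
The Chernoff bound for the event $N(3\sigma+z)\le k$ gives \eqref{up} in the same way.

\emph{Large deviations.} For $z\ge6\sigma$, the tail bound on $\eta$ gives
\[
\nu_S(3\sigma-z)\le2\sum_ie^{-(z/2+S_i)^2/\sigma^2}\le2e^{-z^2/4\sigma^2}\sum_ie^{-S_i/\sigma}.
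\]
For $j\ge\kappa$ we have $f(j)\ge\kappa/\sigma$ by Lemma \ref{lem:scale}(b), so $k/(\sigma f(j))\le C$. Hence the $L^k$ norms satisfy
\[
\big\|e^{-S_i/\sigma}\big\|_k=\prod_{j\le i}\Big(1+\frac{k}{\sigma f(j)}\Big)^{-1/k}\le\exp\big(-c\,(\Phi_1(i)/\sigma-1)_+\big).
\]
Group the indices $i$ according to the integer part of $\Phi_1(i)/\sigma$. Minkowski's inequality and Lemma \ref{lem:scale}(a) then give $\|\sum_ie^{-S_i/\sigma}\|_k\le C\kappa$. Therefore
\[
\pr(N(3\sigma-z)\ge k)\le\frac{\E\,\nu_S(3\sigma-z)^k}{k!}\le\big(Ce^{-z^2/4\sigma^2}\big)^k .
\]
If $z\ge A_1\sigma$ and $A_1$ is large, this is at most $e^{-kz^2/8\sigma^2}\le e^{-z^2/8V}$.
\end{proof}

\subsection{Waiting times for patterns}
Given positive integers $k_1,k_2,\dots$, define rooted trees $H_j$ as follows. The tree $H_0$ is a single vertex. The root of $H_j$ has $k_j$ children, each of which is the root of a copy of $H_{j-1}$. Let $H_j^+$ be defined like $H_j$, but with $k_j+1$ children at the root.

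Let $F_j(u)$ be the age of $u$ when $\T_u$ first contains a copy of $H_j$ rooted at $u$. Define $F_j^+(u)$ in the same way from $H_j^+$, and omit $u$ when only the law matters. Then $F_0=0$, and $F_j(u)$ and $F_j^+(u)$ are the $k_j$-th and the $(k_j+1)$-th smallest of the numbers
\[
(B_{ui}-B_u)+F_{j-1}(ui),\qquad i\ge1 .
\]

\begin{proposition}\label{prop:pattern}
Assume $\Phi_2(\infty)=\infty$ and fix $\delta\in(0,1/2]$. The following holds for every sufficiently large constant $A$. Given $x_0\ge1$, put $x_j:=h(x_{j-1})$ and $m_j:=3A(x_0+\dots+x_{j-1})$. There are integers $k_1,k_2,\dots$ such that for all $j\ge1$,
\begin{equation}\label{pattern}
\pr(F_j\le m_j-z)\le2e^{-z^2/(Ax_j)^2}\quad(z\ge0),\qquad\pr(F_j^+>m_j+Ax_j)\le\delta .
\end{equation}
In particular, $\E e^{-2\lambda(F_j-m_j)}\le\exp(C_Ax_j^2)$.
\end{proposition}

\begin{proof}
We use induction on $j$, with $m_0=0$. Apply Lemma \ref{lem:order} with $\sigma=Ax_{j-1}$ and $\eta=F_{j-1}-m_{j-1}$, and let $k_j$ be the integer it provides. Its hypotheses are trivial for $j=1$. For $j>1$ they follow from \eqref{pattern} and $F_{j-1}\le F_{j-1}^+$.

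Here $V=\K(Ax_{j-1})$ satisfies $\K(A)\le V\le Ax_j^2$. So \eqref{low} gives the first bound in \eqref{pattern} as soon as $A\ge1/c$. Choose $C_\delta\ge16$ with $2e^{-cC_\delta^2}\le\delta$, and take $A$ so large that $\K(A)\ge C_\delta^2$. Then $z=C_\delta\sqrt V$ satisfies $16\le z\le V$ and $z\le Ax_j$, and \eqref{up} gives the second bound. The last assertion follows by integrating the first bound, since $x_j\ge1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
By \cite[Theorem 4.1 and Corollary 4.2]{BB21}, the degree is persistent for every $K$ whenever $f$ is non-decreasing, grows at most linearly and has $\Phi_2(\infty)<\infty$. This is part (i).

In part (ii), $r_n$ is bounded and $\Phi_2(\infty)=\infty$, so $\sigma_{r_n+2}\to\infty$ and Lemma \ref{lem:rank} applies. By Fatou's lemma, for each $i$,
\[
\pr\big(\rk_n(v_i)=1\text{ for all large }n\big)\le\liminf_n\pr(\rk_n(v_i)=1)=0 .
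\]
A union bound over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:budget}]
\emph{Upper bound.} Apply Proposition \ref{prop:pattern} with $\delta=\eps/4$, $x_0=\log n$ and $A>1/\lambda$. Then $x_r=\sigma_r$ and $m_r\ge3t_n$. Let $\zeta_u$ be the first time at which the whole tree $\T(t)$ contains a copy of $H_r^+$ rooted at $u$. At most one of the $k_r+1$ branches of such a copy passes through the parent of $u$. Therefore
\begin{equation}\label{sandwich}
B_u+F_r(u)\le\zeta_u\le B_u+F_r^+(u).
\end{equation}
For $u\in\G_n$ define the score
\[
\Psi_n(u):=\E\big[e^{-2\lambda(\zeta_u-T_n)_+}\,\big|\,\F_{T_n}\big].
\]
The ball $\N_r(u,\T(t))$ is itself a Markov chain, in which each vertex at distance less than $r$ from $u$ gains a neighbor at rate $f(\text{degree})$. The time $\zeta_u$ is a hitting time for this chain. So $\Psi_n(u)$ is a function of $\N_r(u,\G_n)$ alone. It induces the same ranking as
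\[
M_u:=e^{2\lambda(m_r-T_n)}\Psi_n(u)=\E\big[e^{-2\lambda(\zeta_u\vee T_n-m_r)}\,\big|\,\F_{T_n}\big].
\]
By \eqref{sandwich} and the independence of $B_u$ and $F_r(u)$,
\[
\E\sum_{u\in\G_n}M_u\le\frac{2}{1-\varrho}\,\E e^{-2\lambda(F_r-m_r)}\le\exp(C_\eps\sigma_r^2).
\]
On the other hand, the event $\zeta_o\vee T_n\le m_r+A\sigma_r$ fails with probability at most $\delta+\pr(T_n>3t_n)=\delta+o(1)$. By Markov's inequality, its conditional probability given $\F_{T_n}$ is at least $1/2$ outside an event of probability $2\delta+o(1)$. In that case $M_o\ge\frac12e^{-2\lambda A\sigma_r}$, and so
\[
\rk_n(v_0)\le\frac{1}{M_o}\sum_{u\in\G_n}M_u\le2e^{2\lambda A\sigma_r}\sum_{u\in\G_n}M_u .
\]
Another application of Markov's inequality gives $\rk_n(v_0)\le\exp(C_\eps\sigma_r^2)$ with probability at least $1-3\delta-o(1)$. None of the constants or error terms depends on $r$.

\smallskip
\emph{Lower bound.} Fix $r$ and any measure of radius $r$, and let $\eps':=(1-\eps)/2$. Order the pairs (ball, mark) first by score and then by mark. As the marks have no atoms, there is an upper set $\mathcal{A}_n$ for this order with
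\[
\pr\big((\N_r(v_0,\G_n),U_{v_0})\in\mathcal{A}_n\big)=\eps' .
\]
Let $s:=c_3\sigma_r^2$, with a small constant $c_3\le c_1/2$ chosen below. We show that with probability tending to one, more than $e^{\lambda s/4}$ vertices of $\G_n$ have their pair in $\mathcal{A}_n$. They all outrank the root unless its own pair is in $\mathcal{A}_n$. It will follow that
\[
\pr\big(\rk_n(v_0)\le e^{\lambda s/4}\big)\le\eps'+o(1)<1-\eps
\]
for large $n$. Applied to an optimal score for each $n$, this is the lower bound.

\emph{Step 1: a younger vertex can look like the root.} Let $\tau$ be the path with $r$ edges and $x$ one of its endpoints. Let $Y(t)=\N_r(x,\T(t))$ for this seed, and let $U$ be an independent mark. Proposition \ref{prop:forget} gives $\pr((Y(t_n),U)\in\mathcal{A}_n)=\eps'+o(1)$. For $0\le s'\le2s$, \eqref{seeddelay} gives $Y^{-s'}(t_n-s')=Y(t_n)$. We use the entropy inequality $Q(E)\log(1/P(E))\le D(Q\|P)+\log2$, with $Q$ the law of the deformed process. For large $n$ it yields
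\begin{equation}\label{mimic}
\pr\big((Y(t_n-s'),U)\in\mathcal{A}_n\big)\ge\exp\big\{-C_{r,\eps}(1+4s^2/\sigma_r^2)\big\}\ge e^{-\lambda s/8},
\end{equation}
provided that $c_3$ is small enough in terms of $r$ and $\eps$.

\emph{Step 2: many independent attempts.} Return to the process started from an edge. Let $\mathsf{N}(t)$ be the number of $u\in\T_o(t)$ with $|u|\ge r$ and $(\N_r(u,\T(t)),U_u)\in\mathcal{A}_n$. These balls lie inside $\T_o(t)$, so $\mathsf{N}(t)$ and $\T_o(t)$ are jointly independent of $\T_{o'}$.

Call $y\in\T_o(s)$ \emph{good} if it has a child during $(s,s+1]$ and, at time $s+2$, the subtree of the first such child is a path with $r$ edges starting at that child. Given $\F_s$, each $y$ is good with probability at least $c_r>0$. If $y$ is good, the ball of radius $r$ around the far end of the path stays inside this subtree. From time $s+2$ on, this ball evolves as $Y$ does from time $0$.

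Given $\F_s$, the subtrees associated with different $y$ are independent. Fix $b>0$ and let $|t-t_n|\le b$. For large $n$, \eqref{mimic} applies with $s'=s+2+t_n-t$. So, given $\F_s$, the count $\mathsf{N}(t)$ dominates a binomial variable with parameters $|\T_o(s)|$ and $c_re^{-\lambda s/8}$. Since $s\to\infty$, we have $|\T_o(s)|\ge e^{\lambda s/2}$ with high probability. Hence
\begin{equation}\label{dettime}
\sup_{|t-t_n|\le b}\pr\big(\mathsf{N}(t)\le e^{\lambda s/4}\big)\to0 .
\end{equation}

\emph{Step 3: return to discrete time.} The time at which $\T_{o'}$ grows from $k$ to $k+1$ vertices is a standard exponential variable plus an independent variable. Its density is therefore at most $1$. Since $f\ge1$, this density is at least $k\,\pr(|\T_{o'}(t)|=k)$. Thus $\pr(|\T_{o'}(t)|=k)\le1/k$ for almost every $t$.

When $|\T(t)|=n+1$, the total birth rate is at most $2C_0n$, because $f(k)\le C_0k$. Integrating over the value of $T_{n+1}$ and using the independence noted in Step 2, we get for $\delta>0$
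\begin{align*}
&\pr\big(\mathsf{N}(T_n)\le e^{\lambda s/4},\ |T_{n+1}-t_n|\le b,\ |\T_{o'}(T_n)|\ge\delta n\big)\\
&\qquad\le2C_0n\int_{t_n-b}^{t_n+b}\pr\big(\mathsf{N}(t)\le e^{\lambda s/4},\ |\T_{o'}(t)|=n+1-|\T_o(t)|\ge\delta n\big)\,dt\\
&\qquad\le\frac{2C_0}{\delta}\int_{t_n-b}^{t_n+b}\pr\big(\mathsf{N}(t)\le e^{\lambda s/4}\big)\,dt .
\end{align*}
This tends to zero by \eqref{dettime}. The sequence $T_{n+1}-t_n$ is tight and $|\T_{o'}(T_n)|/n\to Z_{o'}/Z>0$. Letting $b\to\infty$ and $\delta\to0$ shows that $\mathsf{N}(T_n)>e^{\lambda s/4}$ with high probability, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thresh}]
We have $\sigma_{R(n)-1}>2$, and $\sigma_j\ge\sigma_{j+1}^2$ by \eqref{sqrt}. So $R(n)-r_n\to\infty$ implies $\sigma_{r_n+2}\to\infty$. Part (i) now follows from Lemma \ref{lem:rank}, exactly as in the proof of Theorem \ref{thm:dich}.

If $R(n)-r_n$ is not bounded above, the same argument along a subsequence shows that $K_{r_n}(n,\eps)$ is unbounded. If $R(n)-r_n\le M$ for all $n$ and some integer $M\ge0$, then $\sigma_{r_n}\le h^{-M}(2)$, where $h^{-M}$ is the $M$-th iterate of $h^{-1}$. The uniform upper bound in Theorem \ref{thm:budget} then shows that $K_{r_n}(n,\eps)$ is bounded.
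\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
We estimate the mass on each side of each edge from local information. The same pattern is used for all $n$ with a given value of $R(n)$. Over such a range of $n$ the estimates are martingales, so one maximal inequality controls them all.

\emph{Step 1: the score.} For $j\ge1$, apply Proposition \ref{prop:pattern} with $\delta=1/2$, $x_0=h^{-j}(2)$ and a fixed constant $A\ge2/\lambda$. Let $H^{(j)}$, $F^{(j)}$ and $m^{(j)}$ denote the resulting $H_j$, $F_j$ and $m_j$. Here $x_j=2$. If $R(n)=j$, then $x_0\ge\log n$, so that $m^{(j)}\ge6t_n$. Also $m^{(j)}\ge3A\cdot2^{2^j}$. Put $\ell_j:=\lceil C_2\log(j+1)\rceil$, with $C_2$ so large that $\varrho^{\ell_j/2}\le(j+1)^{-2}$.

Let $R(n)=j\ge1$ and $\ell=\ell_j$, and let $u,p$ be neighbors in $\G_n$. Consider all present and future vertices $w$ at distance $\ell$ from $u$ that lie on the side of $u$ of the edge $up$. Let $\zeta_w$ be the first time $t\ge T_n$ at which $w$ is present and is the root of a copy of $H^{(j)}$ pointing away from $u$. Define
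\[
\psi_n(u,p):=\E\Big[\sum_we^{-\lambda(\zeta_w-T_n)}\,\Big|\,\F_{T_n}\Big],\qquad\Psi_n(u):=\min_{p\sim u}\psi_n(u,p).
\]
The expectation is finite, since each $\mu_d$ has a finite Laplace transform by Lemma \ref{lem:mean}. As before, the Markov property shows that $\Psi_n(u)$ is a function of $\N_{j+\ell}(u,\G_n)$. So $\Psi$ has radius $R(n)+O(\log R(n))$. Dividing all scores by a common factor does not change the ranking, and we write $\tilde\psi_n$ and $\tilde\Psi_n$ for the scores divided by $e^{\lambda T_n}\E e^{-\lambda F^{(j)}}$.

\emph{Step 2: a uniform law of large numbers.} Let $\chi_w:=e^{-\lambda F^{(j)}(w)}/\E e^{-\lambda F^{(j)}}$. Then $\E\chi_w=1$. By Proposition \ref{prop:pattern},
\[
\E e^{-\lambda(F^{(j)}-m^{(j)})}\ge\tfrac12e^{-2\lambda A},\qquad \E e^{-2\lambda(F^{(j)}-m^{(j)})}\le C,
\]
so $\E\chi_w^2\le C$ uniformly in $j$. For an individual $a$ put
\[
\Sigma^{(j)}_a(l):=\sum_we^{-\lambda B_w}\chi_w ,
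\]
where $w$ runs over the descendants of $a$ that are exactly $l$ generations below it. By \eqref{Z},
\[
\Sigma_a^{(j)}(l)-Z_a=\sum_we^{-\lambda B_w}(\chi_w-W_w).
\]
The variables $\chi_w-W_w$ are i.i.d., centered and independent of the birth times in this sum. Hence $\E(\Sigma^{(j)}_a(l)-Z_a)^2\le C\varrho^{\,l}\,\E e^{-2\lambda B_a}$. Doob's inequality now gives
\[
\E\sum_a\sum_{l\ge\ell_j/2}\sup_n\,\E\big[\Sigma^{(j)}_a(l)-Z_a\,\big|\,\F_{T_n}\big]^2\le C\varrho^{\ell_j/2}\le C(j+1)^{-2},
\]
which is summable in $j$. By \eqref{Z}, Doob's inequality and dominated convergence, we also have $\sum_a(\E[Z_a\mid\F_{T_n}]-Z_a)^2\to0$ almost surely. Writing $\hat\Sigma_a(l):=\E[\Sigma_a^{(R(n))}(l)\mid\F_{T_n}]$, we conclude that
\begin{equation}\label{unif}
\sup_a\ \sup_{l\ge\ell_{R(n)}/2}\big|\hat\Sigma_a(l)-Z_a\big|\to0\qquad\text{almost surely as } n\to\infty .
\end{equation}

\emph{Step 3: limits of the scores.} By Markov's inequality,
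\[
\pr\big(B_w+F^{(j)}(w)\le m^{(j)}/2\text{ for some }w\big)\le e^{\lambda m^{(j)}}\sum_w\E e^{-2\lambda(B_w+F^{(j)}(w))}\le Ce^{-\lambda m^{(j)}},
\]
which is summable in $j$. Moreover $T_n\le3t_n\le m^{(R(n))}/2$ for all large $n$. So almost surely, for all large $n$, the $\F_{T_n}$-measurable event
\[
\big\{B_w+F^{(R(n))}(w)>T_n\text{ for all }w\big\}
\]
occurs. On this event, $\zeta_w=B_w+F^{(R(n))}(w)$ for every $w$ in Step 1 that is not an ancestor of $u$.

If $p$ is the parent of $u$, it follows that $\tilde\psi_n(u,p)=\hat\Sigma_u(\ell)$. By \eqref{unif},
\begin{equation}\label{P1}
\tilde\Psi_n(u)\le Z_u+o(1)\qquad\text{uniformly in }u\in\G_n .
\end{equation}
Now fix $u$ and let $p$ be a child of $u$. Let $u=a_0,a_1,\dots,a_{|u|}$ be the ancestral line of $u$, and let $a'$ be the founder that is not on it. Once $\ell\ge2|u|+2$, no ancestor of $u$ is at distance $\ell$ from $u$, and
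\[
\tilde\psi_n(u,p)=\hat\Sigma_u(\ell)-\hat\Sigma_p(\ell-1)+\sum_{i=1}^{|u|}\big(\hat\Sigma_{a_i}(\ell-i)-\hat\Sigma_{a_{i-1}}(\ell-i-1)\big)+\hat\Sigma_{a'}(\ell-|u|-1).
\]
By \eqref{unif} and telescoping, this equals $Z-Z_p+o(1)$, uniformly in $p$. Thus, for every fixed $u$,
\begin{equation}\label{P2}
\tilde\Psi_n(u)\to J(u):=\min_{p\sim u}\pi(u,p),
\end{equation}
where the minimum is over all eventual neighbors of $u$. It is attained because $\sum_iZ_{ui}<\infty$.

\emph{Step 4: the ranking.} By Lemma \ref{lem:mass}, the numbers $J(u)$ are positive and distinct. They satisfy $J(u)\le Z_u$, and by \eqref{Z} only finitely many $Z_u$ exceed any given positive level. So they can be listed as $J(u_1)>J(u_2)>\cdots$.

Fix $K$. Apply \eqref{P2} on the finite set $\{u:Z_u\ge J(u_{K+1})\}$, and \eqref{P1} outside it. For all large $n$, the $K$ highest scores then belong to $u_1,\dots,u_K$, in this order and without ties. This proves persistence.

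The Jordan centrality ranks vertices by decreasing value of $n+1$ minus the size of the largest component of $\G_n\setminus\{u\}$. This quantity is the minimum, over neighbors $p$, of the number of vertices on the side of $u$ of the edge $up$. After division by $c_*e^{\lambda T_n}$, it satisfies \eqref{P1} and \eqref{P2} by Lemma \ref{lem:mass}. Its top $K$ list is therefore also eventually $u_1,\dots,u_K$.
\end{proof}

\appendix

\section{The scales for power attachment functions}\label{app}

We verify the formulas in Corollary \ref{cor}. Let $f(k)=k^\alpha$.

Suppose first that $\alpha<1/2$. For $x\ge1$ we have $\Phi_1(x)\asymp x^{1-\alpha}$ and $\Phi_2(x)\asymp x^{1-2\alpha}$, so $h(x)\asymp x^\gamma$. Hence $\log\sigma_{j+1}=\gamma\log\sigma_j+O(1)$. As $\gamma\le1/2$, this gives
\[
\log\sigma_j=\gamma^j\log\log n+O(1)
\]
uniformly in $j$. By \eqref{sqrt}, once $\sigma_j$ is bounded it falls to $2$ or below in a bounded number of steps. Part (i) follows.

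If $\alpha=1/2$, then $\K(x)\asymp\log(1+x)$ for $x\ge1$, so $\sigma_{j+1}^2\asymp\log(1+\sigma_j^2)$. Multiplicative constants become additive on taking logarithms. By induction, $\sigma_j^2\asymp\log^{(j+1)}n$ for $j\ge1$, with constants independent of $j$, as long as the right side exceeds a large fixed constant. Together with \eqref{sqrt}, this gives part (ii).

\end{document}
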